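# Toninelli's free-energy bound by the comparison test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toninelli bounded the quenched free energy of a copolymer with adsorption by the free energy of an explicit homogeneous model. His proof estimates a fractional moment of the partition function. We prove the theorem at full strength from two facts: a nonnegative random variable with finite mean is finite, and the terms of a convergent series tend to zero. The proof estimates no moment of the partition function. It uses neither Jensen's inequality, nor the inequality $(\sum a_i)^\gamma\le\sum a_i^\gamma$, nor any existence theorem for the free energy. The same argument gives the critical exponent of the reduced wetting model without renewal asymptotics.

## 1. The theorem

Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a possibly terminating renewal process, with law $\mathbf P$ and inter-arrival probabilities
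$$K(n)=\mathbf P(\tau_1=n)=L(n)\,n^{-1-\alpha},\qquad n\in\mathbb N=\{1,2,\dots\}.$$
Here $\alpha>0$, and $L$ is positive and slowly varying. Put $I_N=|\tau\cap\{1,\dots,N\}|$.

The disorder consists of two independent i.i.d. sequences $\omega$ and $\tilde\omega$, with joint law $\mathbb P$. The functions $M(t)=\mathbb E e^{t\omega_1}$ and $\widetilde M(t)=\mathbb E e^{t\tilde\omega_1}$ are assumed finite for all real $t$. Fix $\beta,\lambda\ge0$ and $h,\tilde h\in\mathbb R$. An excursion from $m$ to $n$ has Boltzmann factor
$$\varphi(m,n)=e^{\beta\omega_n+h}\;\frac{1+e^{-2\lambda\sum_{i=m+1}^n(\tilde\omega_i+\tilde h)}}{2}.$$
The partition function and the quenched free energy are
$$Z_N=\mathbf E\Big[\prod_{j=1}^{I_N}\varphi(\tau_{j-1},\tau_j)\,\mathbf 1_{\{N\in\tau\}}\Big],\qquad F=\limsup_{N\to\infty}\frac1N\log Z_N. \tag{1}$$

Now let $0<\gamma\le1$ satisfy $c(\gamma):=\sum_nK(n)^\gamma<\infty$. Let $\hat{\mathbf E}$ denote expectation for the renewal with inter-arrival law $\hat K=K^\gamma/c(\gamma)$, and set
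$$e^{\nu}=c(\gamma)\,e^{\gamma h}M(\gamma\beta),\qquad f(k)=\mathbb E\Big[\Big(\frac{1+e^{-2\lambda\sum_{i=1}^k(\tilde\omega_i+\tilde h)}}{2}\Big)^{\gamma}\Big].$$
The homogeneous comparison model is
$$H_N=\hat{\mathbf E}\Big[\prod_{j=1}^{I_N}e^{\nu}f(\tau_j-\tau_{j-1})\,\mathbf 1_{\{N\in\tau\}}\Big],\qquad G=\limsup_{N\to\infty}\frac1N\log H_N. \tag{2}$$
In the notation of [T],
$$G=G_\gamma\big(\log c(\gamma)+h\gamma+\log M(\beta\gamma),\,-2\lambda,\,-2\lambda\tilde h\big).$$

**Theorem 1** (Toninelli [T, Theorem 2.1]). *For every $\gamma\in(0,1]$ with $c(\gamma)<\infty$, almost surely*
$$F\le G/\gamma .$$

This covers the whole range in [T], including the endpoint $\gamma=1/(1+\alpha)$ when $c(\gamma)$ is finite there. Both upper limits are known to be limits, and $F$ is known to be nonrandom. We do not use these facts.

## 2. Earlier proofs and what is new

**Earlier proofs.** The proof in [T] is the chain
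$$F\overset{\rm(a)}=\lim\frac1N\mathbb E\log Z_N\overset{\rm(b)}\le\limsup\frac1{\gamma N}\log\mathbb E Z_N^\gamma\overset{\rm(c)}\le\limsup\frac1{\gamma N}\log H_N .$$
Its three steps are:

- (a) the theorem that $N^{-1}\log Z_N$ converges to a constant, almost surely and in $L^1$;
- (b) Jensen's inequality;
- (c) the inequality $(\sum a_i)^\gamma\le\sum a_i^\gamma$, applied to the sum over configurations.

Later treatments apply (c) to a renewal recursion and bound $\mathbb E Z_N^\gamma$ by induction or by comparison with a renewal function; see [DGLT, §2], [Gi, §5] and [BGLT, §4]. They too pass through (a), (b) and (c). Toninelli's argument and this recursive form are the simplest proofs I know of.

Stronger results have been obtained with heavier tools. Changes of measure and coarse graining reach weak disorder [DGLT, BGLT, CGT]. A quenched large deviation principle gives exact variational formulas for $F$ [BHO, HO].

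**What is new.** Section 3 proves Theorem 1 without (a), (b) or (c). The intermediate quantities $\mathbb E\log Z_N$ and $\mathbb E Z_N^\gamma$ never appear. We sum over configurations of all lengths at once, compute one expectation exactly, and apply the comparison test. In the older proof, Markov's inequality and the Borel–Cantelli lemma could replace (a) and (b), but one would still have to estimate a moment of $Z_N$ and then convert that estimate into a bound on $F$. Here there is no such estimate to convert.

The original proof is already short, so the saving is mainly in steps and prerequisites. I claim no improvement of the bound itself. Section 5 gives a similar simplification of Theorem 3.4 of [T], which needs a separate argument there.

**Credit.** The idea of raising configuration weights to a power $\gamma<1$ in this model is Toninelli's. The passage from a series of $\gamma$-th powers to the series itself comes from Lyons and Pemantle's proof of positive recurrence for random walks in random environment on trees [LP, Theorem 1(3)]. Sums of $Z_N$ over all lengths are a standard object; see for example [M]. To my knowledge, the Lyons–Pemantle argument has not been used before to prove Theorem 1. None of these works is invoked in the proofs below.

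## 3. Proof of Theorem 1

A *configuration* is a finite nonempty set $A=\{t_1<\dots<t_\ell\}\subset\mathbb N$. With $t_0=0$, its weight is
$$W_A=\prod_{j=1}^{\ell}K(t_j-t_{j-1})\,\varphi(t_{j-1},t_j).$$
The $\ell$ factors depend on disjoint stretches of the disorder, so they are independent. A factor with $t_j-t_{j-1}=k$ has $\gamma$-th moment
$$K(k)^\gamma e^{\gamma h}M(\gamma\beta)f(k)=\hat K(k)\,e^\nu f(k).$$
Thus the definitions (1) and (2) read
$$Z_N=\sum_{\max A=N}W_A,\qquad H_N=\sum_{\max A=N}\mathbb E\,W_A^\gamma .$$

Fix a rational $s>G/\gamma$ and put $X_A=e^{-s\max A}\,W_A$. By the definition of $G$,
$$\mathbb E\sum_A X_A^\gamma=\sum_{N\ge1}e^{-\gamma sN}H_N<\infty. \tag{3}$$
So $\sum_AX_A^\gamma$ converges almost surely. When it does, all but finitely many $A$ have $X_A\le1$, and hence $X_A\le X_A^\gamma$. Therefore
$$\sum_{N\ge1}e^{-sN}Z_N=\sum_AX_A<\infty .$$
In particular $Z_N\le e^{sN}$ for all large $N$, so $F\le s$. Let $s\downarrow G/\gamma$. $\qquad\blacksquare$

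The proof of the main theorem ends here. The remaining sections contain consequences. For later use, note that the argument following (3) proves this statement for any countable family of nonnegative random variables, however dependent, and any $\gamma\in(0,1]$:
$$\sum_A\mathbb E X_A^\gamma<\infty\quad\Longrightarrow\quad\sum_AX_A<\infty\ \text{ almost surely}. \tag{4}$$

## 4. The bounds on critical points

The series in (3) can be summed as a geometric series. As a result, the applications need no input from the theory of homogeneous pinning models.

**Corollary 2.** *Let $q=e^{\gamma h}M(\gamma\beta)\sum_kK(k)^\gamma f(k)$. If $q\le1$, then $F=0$ almost surely. If $q<1$, then also $\sum_NZ_N<\infty$ almost surely.*

*Proof.* Sum first over the gaps of $A$ and then over their number. For $s\ge0$ this gives
$$\sum_A\mathbb E X_A^\gamma=\sum_{\ell\ge1}\Big(e^{\gamma h}M(\gamma\beta)\sum_ke^{-\gamma sk}K(k)^\gamma f(k)\Big)^{\ell}\le\sum_{\ell\ge1}(e^{-\gamma s}q)^\ell .$$
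If $q\le1$, this is finite for every $s>0$, so (4) gives $F\le0$. If $q<1$, it is also finite for $s=0$, so $\sum_NZ_N<\infty$.

Finally, $F\ge0$ always holds. Indeed, $Z_N\ge W_{\{N\}}\ge\frac12K(N)e^{\beta\omega_N+h}$, and $\omega_N/N\to0$ almost surely. $\qquad\blacksquare$

**Pinning** ($\lambda=0$). Here $f\equiv1$, so $F=0$ whenever
$$h\le-\frac1\gamma\log\big[c(\gamma)M(\gamma\beta)\big].$$
This is [T, Theorem 3.1]. For standard Gaussian disorder the threshold is $-\gamma\beta^2/2-\gamma^{-1}\log c(\gamma)$. For fixed $\gamma\in(\frac1{1+\alpha},1)$ and large $\beta$, it exceeds the annealed critical point $-\beta^2/2-\log c(1)$. So the quenched and annealed critical points differ at strong disorder.

**Copolymer** ($\beta=h=0$, $\lambda>0$). Suppose that
$$x:=2\lambda\gamma\tilde h-\log\widetilde M(-2\lambda\gamma)\ge0 .$$
To make the criterion explicit, we bound $f$ as in [T], using $(1+y)^\gamma\le1+y^\gamma$. This gives $f(k)\le2^{-\gamma}(1+e^{-xk})$, and so
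$$q\le2^{-\gamma}c(\gamma)(1+e^{-x}).$$
Hence, if $c(\gamma)<2^\gamma$, then $F=0$ whenever
$$\tilde h\ \ge\ \frac1{2\lambda\gamma}\Big(\log\widetilde M(-2\lambda\gamma)+\log^+\frac{c(\gamma)}{2^\gamma-c(\gamma)}\Big).$$
The $\log^+$ term vanishes exactly when $c(\gamma)\le2^{\gamma-1}$. This one formula contains the upper bounds on the critical curve in all three parts of [T, Theorem 3.6] and in [T, Corollary 3.9].

## 5. The reduced wetting model

Take $\lambda=h=0$ and assume $c(1)<1$. Let $\omega_n=1$ with probability $p$, and $\omega_n=0$ otherwise. Put
$$p_c(\beta)=\sup\{p\in[0,1]:F=0\text{ almost surely}\}.$$

**Theorem 3** ([T, Theorem 3.4]; see also [BCT]).
$$\lim_{\beta\to\infty}-\frac1\beta\log p_c(\beta)=\frac1{1+\alpha}.$$

The proof in [BCT] is a renormalization argument. The proof in [T] reruns the fractional moment estimate for an auxiliary model. It relies on the asymptotic relation $\mathbf P(n\in\tau)\sim K(n)/(1-c(1))^2$ for terminating renewals. We use (4) and an elementary summability estimate instead.

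*Proof.* **Lower bound on $p_c$.** Fix $\gamma\in(\frac1{1+\alpha},1)$ and put $u(n)=\mathbf P(n\in\tau)$. We first check that
$$U:=\sum_{n\ge1}u(n)^\gamma<\infty .$$
Choose $a$ with $\frac{1-\gamma}{\gamma}<a<\alpha$. Since $(k_1+\dots+k_\ell)^a\le\ell^a\sum_ik_i^a$,
$$\sum_{n\ge1}n^au(n)=\sum_{\ell\ge1}\mathbf E[\tau_\ell^a;\ \tau_\ell<\infty]\le\sum_{\ell\ge1}\ell^{a+1}c(1)^{\ell-1}\sum_kk^aK(k)<\infty .$$
Considering separately the cases $u(n)\ge n^{-a/(1-\gamma)}$ and $u(n)<n^{-a/(1-\gamma)}$, we get
$$u(n)^\gamma\le n^au(n)+n^{-a\gamma/(1-\gamma)} .$$
Because $a\gamma/(1-\gamma)>1$, both terms are summable. So $U<\infty$.

Now put $z=e^\beta-1$. We use the standard expansion in terms of $u$ (as in [BS, §4]):
$$Z_N\le\mathbf E\prod_{n=1}^N\big(1+z\,\omega_n\mathbf 1_{\{n\in\tau\}}\big)\le1+\sum_AY_A,\qquad Y_A=\prod_{j=1}^{\ell}z\,\omega_{t_j}\,u(t_j-t_{j-1}).$$
The last bound does not depend on $N$, and
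$$\sum_A\mathbb E Y_A^\gamma=\sum_{\ell\ge1}(pz^\gamma U)^\ell .$$
If $p<e^{-\gamma\beta}/U$, this series converges. By (4), $Z_N$ is then almost surely bounded, so $F=0$.

**Upper bound on $p_c$.** This is the strategy of Bodineau and Giacomin [BG]. Fix $b>\alpha$, and choose $\kappa>0$ with $K(n)\ge\kappa n^{-1-b}$ for all $n$. Let $p>0$, and let $\sigma_1<\sigma_2<\cdots$ be the sites where $\omega_n=1$. The arithmetic–geometric mean inequality, applied to the gaps, gives
$$Z_{\sigma_m}\ge W_{\{\sigma_1,\dots,\sigma_m\}}\ge\big[\kappa e^\beta(m/\sigma_m)^{1+b}\big]^m .$$
Since $m/\sigma_m\to p$ almost surely, $F\ge p\log(\kappa e^\beta p^{1+b})$.

Together the two bounds show that, for large $\beta$,
$$U^{-1}e^{-\gamma\beta}\le p_c(\beta)\le(\kappa e^{\beta})^{-1/(1+b)} .$$
The constants $U$ and $\kappa$ do not depend on $\beta$. Take logarithms, divide by $\beta$ and let $\beta\to\infty$. Then let $\gamma\downarrow\frac1{1+\alpha}$ and $b\downarrow\alpha$. $\qquad\blacksquare$
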